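\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{defn}[thm]{Definition}
\newtheorem*{conj}{Conjecture~$C_{\eta}$}
\theoremstyle{remark}
\newtheorem{rmk}[thm]{Remark}
\numberwithin{equation}{section}
\renewcommand\labelenumi{(\roman{enumi})}

\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\QQ}{\mathbb{Q}}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\FF}{\mathbb{F}}
\newcommand{\OO}{\mathcal{O}}
\newcommand{\pp}{\mathfrak{p}}
\newcommand{\qq}{\mathfrak{q}}
\newcommand{\aaa}{\mathfrak{a}}
\newcommand{\bb}{\mathfrak{b}}
\newcommand{\cc}{\mathfrak{c}}
\newcommand{\dd}{\mathfrak{d}}
\newcommand{\mm}{\mathfrak{m}}
\newcommand{\Norm}{\mathfrak{N}}
\newcommand{\MK}{\mathbf{M}_4}
\newcommand{\leg}[2]{\genfrac{(}{)}{}{}{#1}{#2}}
\DeclareMathOperator{\spin}{spin}
\DeclareMathOperator{\sgn}{sgn}
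\DeclareMathOperator{\tr}{Tr}
\DeclareMathOperator{\disc}{disc}
\DeclareMathOperator{\Res}{Res}

\title{A Density of Ramified Primes via Signatures}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Let $K$ be a Galois number field whose degree and narrow class number are odd. Each odd prime $p$ that splits completely in $K$ determines a multiquadratic extension $K(p)/K$ in which $p$ ramifies. Assuming a conjecture on short character sums, Chan, McMeekin, and Milovic found how often $p$ has residue degree $1$ in $K(p)$ when $K$ is cyclic and $2$ is inert. We give a short, self-contained proof that needs neither restriction, and we correct their closed formula, which first fails in degree $15$. The proof moves quadratic reciprocity from the prime $2$ to the real places, where the relations among spins become one equation in a group ring.
\end{abstract}

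\maketitle
\tableofcontents

\section{Introduction}

Let $K$ be a number field with ring of integers $\OO$, unit group $U$, class number $h$, and narrow class number $h^+$. We work under the following assumptions:
\begin{enumerate}
\item[(A1)] $K/\QQ$ is Galois, with group $G$;
\item[(A2)] $n=[K:\QQ]$ is odd and at least $3$;
\item[(A3)] $h^+$ is odd.
\end{enumerate}

The spin of a prime ideal $\pp$ at $\sigma\in G$ is a quadratic residue symbol of $\pp$ modulo $\sigma\pp$. It was introduced by Friedlander, Iwaniec, Mazur, and Rubin \cite{FIMR}, who showed, under the conjecture below, that it oscillates when $\sigma$ generates $G$. Koymans and Milovic \cite{KM} did the same for products of spins over a set of automorphisms that is disjoint from its set of inverses. The spins at $\sigma$ and $\sigma^{-1}$ are linked by a Hilbert symbol at $2$, a relation studied by McMeekin \cite{McM1,McM2}. Chan, McMeekin, and Milovic \cite{CMM} combined these two lines of work to solve the following problem.

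For an odd prime $\pp$ of $K$, exactly one quadratic extension $K(\pp)/K$ is unramified at all other finite primes (Lemma~\ref{lem:Kp}). Being tame, it is the quadratic subextension of the ray class field of conductor $\pp\infty$. Let $S$ be the set of odd rational primes that split completely in $K$, and for $p\in S$ let $K(p)$ be the compositum of the fields $K(\pp)$ with $\pp\mid p$. The residue degree $f_{K(p)/\QQ}(p)$ is $1$ or $2$, and one asks how often it is $1$. Put
\[
F=\{p\in S: f_{K(p)/\QQ}(p)=1\},\qquad S_\pm=\{p\in S:p\equiv\pm1\bmod 4\},
\]
and $F_\pm=F\cap S_\pm$. We write $d(A|B)$ for the natural density of a set of primes $A$ inside a set of primes $B$. Our analytic hypothesis is that of \cite{CMM}, which goes back to \cite{FIMR}.

\begin{conj}
There is a $\delta=\delta(\eta)>0$ such that, for each $\epsilon>0$,
\[
\sum_{M<a\le M+N}\chi(a)\ll_{\eta,\epsilon}Q^{\eta(1-\delta)+\epsilon}
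\]
uniformly in integers $Q\geq3$, $N\le Q^\eta$, and $M$, and in real non-principal Dirichlet characters $\chi$ of conductor at most $Q$.
\end{conj}

We use it only for Jacobi symbols $\leg{\cdot}{q}$ with $q>1$ odd and squarefree. Let $v\mapsto\bar v$ be the linear involution of $\FF_2[G]$ that sends each $g\in G$ to $g^{-1}$, and set
\[
s_+=\#\{v\in\FF_2[G]:v\bar v=0\},\qquad s_-=\#\{v\in\FF_2[G]:v\bar v=1\}.
\]

\begin{thm}\label{thm:main}
Suppose that $K$ satisfies (A1)--(A3) and that Conjecture~$C_\eta$ is true for $\eta=\frac{2}{n(n-1)}$. Then
\[
d(F_\pm|S_\pm)=\frac{s_\pm}{2^{3(n-1)/2}}\qquad\text{and}\qquad d(F|S)=\frac{s_++s_-}{2^{(3n-1)/2}}.
\]
Suppose further that $G$ is cyclic. For a divisor $k>1$ of $n$, let $d_k$ be the order of $2$ modulo $k$; put $k$ in the set $I$ if $-1$ is a power of $2$ modulo $k$, and in the set $J$ otherwise. Then, with $\phi$ denoting Euler's function,
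\begin{equation}\label{eq:closed}
s_+=\prod_{k\in J}(2^{d_k+1}-1)^{\frac{\phi(k)}{2d_k}},\qquad
s_-=\prod_{k\in I}(2^{d_k/2}+1)^{\frac{\phi(k)}{d_k}}\prod_{k\in J}(2^{d_k}-1)^{\frac{\phi(k)}{2d_k}}.
\end{equation}
\end{thm}

When $k$ is a prime power, $(\ZZ/k)^\times$ is cyclic, so $k\in I$ exactly when $d_k$ is even.

\begin{table}[ht]
\caption{The numbers $s_\pm$ for cyclic $G$ of order $n$.}
\begin{tabular}{c|ccccccc}
$n$ & 3&5&7&9&11&13&15\\ \hline
$s_+$ &1&1&15&1&1&1&31\\
$s_-$ &3&5&7&27&33&65&225
\end{tabular}
\end{table}

For cyclic $K$ in which $2$ is inert, Theorem~\ref{thm:main} is \cite[Theorem~1.1]{CMM}, with one necessary correction. The numbers $s_\pm$ count the same objects as in \cite{CMM}, but the closed formulas printed in the May 2020 version of that paper are not valid for every $n$. They agree with \eqref{eq:closed} for $n\le13$, while for $n=15$ they give $(1,375)$ instead of $(31,225)$. Remark~\ref{rmk:correction} locates the discrepancy.

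No conjecture is needed in degree $3$. The next result is \cite[Theorem~1.2]{CMM} without the condition at $2$.

\begin{thm}\label{thm:cubic}
For every cyclic cubic field of odd class number,
\[
d(F_+|S_+)=\frac18,\qquad d(F_-|S_-)=\frac38,\qquad d(F|S)=\frac14.
\]
\end{thm}

The proof in \cite{CMM} takes a totally positive generator of $\pp^h$ and follows its class modulo $4$. This leads to ray class fields, a $2$-adic normal basis, and a circulant matrix of unknown Hilbert symbols. We instead take a generator that is a square modulo $4$ and follow its \emph{signs}. They form an element $v\in\FF_2[G]$, the Hilbert symbol becomes the dot product, and the relations among the spins are the coefficients of $v\bar v$. Neither the structure of $G$ nor the splitting of $2$ plays any part. The facts about such generators are classical; see \cite{Lem}. The pairing of $2$-adic with real signatures is central to \cite{DV,BVV}, and the unit that relates the two generators appears in \cite{McM2} and \cite[Proposition~3.4]{CMM}.

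For the oscillation of spins, \cite{CMM} imports estimates from inside \cite{KM}, which in turn builds on \cite{FIMR}. We keep the strategy of those papers, but we use none of their results, and Section~\ref{sec:joint} contains the whole argument. Two devices keep it short. Generators are chosen by minimizing a linear form, which removes the study of a fundamental domain and its boundary. Also, a single packing bound (Lemma~\ref{lem:pack}) replaces the lattice point asymptotics, successive minima, and geometric sieve used in \cite{KM}. Beyond basic algebraic number theory, the proof of Theorem~\ref{thm:main} quotes only the narrow Hilbert class field, Hilbert reciprocity, and the Chebotarev Density Theorem.

We close with two examples. The cubic subfield of $\QQ(\zeta_{31})$ has class number $1$ and $2$ splits in it, so it is covered by Theorem~\ref{thm:cubic} but not by \cite{CMM}. The subfield of degree $15$ of $\QQ(\zeta_{61})$ satisfies all the conditions on $K$ in \cite{CMM}, so the correction above is not vacuous. Indeed, $2$ is a primitive root modulo $61$, and (A3) holds because $\QQ(\zeta_{61})$ is totally ramified at $61$ and has odd class number $76301$ (see the tables in \cite{Was}).

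\section{A Family of Number Fields}

From now on $K$ satisfies (A1)--(A3). Then $K$ is totally real, and we view it as a subfield of $\RR$. By (A3) and class field theory,
\begin{equation}\label{eq:ram}
\text{every quadratic extension of $K$ ramifies at some finite prime.}
\end{equation}
The \emph{signature} of $\alpha\in K^\times$ is
\[
\sgn\alpha=\sum_{g\in G,\ g^{-1}\alpha<0}g\ \in\FF_2[G].
\]
This is a homomorphism, and $\sgn(\sigma\alpha)=\sigma\sgn\alpha$ for $\sigma\in G$.

An element or ideal of $\OO$ is \emph{odd} if it is coprime to $2$. An odd element $\alpha$ is \emph{primary} if $\alpha=\xi^2+4\beta$ with $\xi,\beta\in\OO$. In that case $\alpha$ is the discriminant of $X^2+\xi X-\beta$, so $K(\sqrt\alpha)/K$ is unramified at every finite prime not dividing $\alpha$. Let $\MK$ be the group $(\OO/4)^\times$ modulo squares.

\begin{lem}\label{lem:units}
The maps $\sgn\colon U/U^2\to\FF_2[G]$ and $U/U^2\to\MK$ are isomorphisms.
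\end{lem}

\begin{proof}
By Dirichlet's unit theorem, $U/U^2$ has order $2^n$. The cokernel of the first map is a $2$-group of odd order $h^+/h$, so that map is bijective. The second map is injective, because a primary unit is a square by \eqref{eq:ram}. Finally, $\xi^2\equiv1\bmod4$ if and only if $\xi\equiv1\bmod 2$, since $(\xi-1)/2$ is a root of $X^2+X-(\xi^2-1)/4$. Thus squaring on $(\OO/4)^\times$ has a kernel of order $2^n$, and its cokernel $\MK$ has the same order.
\end{proof}

So if $\aaa$ is odd, then $\aaa^h$ has a totally positive generator and a primary generator, each unique up to $U^2$.

\begin{defn}
For an odd ideal $\aaa$, let $\aaa^*$ be a primary generator of $\aaa^h$, and put $v(\aaa)=\sgn\aaa^*$.
\end{defn}

Conjugates of primary elements are primary, so $v(\sigma\aaa)=\sigma v(\aaa)$.

\begin{lem}\label{lem:Kp}
Let $\pp$ be an odd prime. Then $K(\pp)=K(\sqrt{\pp^*})$ is the only quadratic extension of $K$ that is unramified at all finite primes other than $\pp$.
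\end{lem}

\begin{proof}
This field is such an extension, since $\pp^*$ is primary and $h$ is odd. Let $K(\sqrt\gamma)$ be another. By \eqref{eq:ram}, $\gamma$ has odd valuation at $\pp$. Then $K(\sqrt{\gamma\pp^*})/K$ is unramified at every finite prime, so $\gamma\pp^*$ is a square.
\end{proof}

\section{The Spin of Prime Ideals}

\subsection{Reciprocity}
Let $\langle\cdot,\cdot\rangle$ be the dot product on $\FF_2[G]$ in the basis $G$. Multiplying out gives
\begin{equation}\label{eq:vv}
v\bar v=\sum_{\sigma\in G}\langle v,\sigma v\rangle\,\sigma .
\end{equation}
Write $\leg{\cdot}{\cdot}$ for the quadratic residue symbol of $K$, and $(\cdot,\cdot)_2$ for the product of the Hilbert symbols at the primes above $2$. Let $\alpha\in\OO$ be odd, let $\gamma\in\OO$ be non-zero, and let $\mathfrak g$ be the largest odd ideal dividing $\gamma$. The product of the Hilbert symbols of $\alpha$ and $\gamma$ over all places is $1$ \cite[Theorem~VI.8.1]{Neu}, which gives
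\begin{equation}\label{eq:QR}
\leg{\gamma}{\alpha}=(-1)^{\langle\sgn\alpha,\,\sgn\gamma\rangle}\,(\alpha,\gamma)_2\leg{\alpha}{\mathfrak g}.
\end{equation}
(Both sides vanish unless $\alpha$ and $\gamma$ are coprime.) We need two facts about the factor at $2$. For fixed $\gamma$ it depends only on $\alpha\bmod 8$, by Hensel's lemma. It equals $1$ if $\alpha$ and $\gamma$ are odd and one of them is primary, because units are norms in unramified local extensions.

\begin{defn}
For odd ideals $\aaa$ and $\bb$, put $[\aaa,\bb]=\leg{\alpha}{\bb}$, where $\alpha$ is a totally positive generator of $\aaa^h$. For $\sigma\ne1$ in $G$, put $\spin(\aaa,\sigma)=[\aaa,\sigma\aaa]$.
\end{defn}

This is the spin used in \cite{CMM}. The symbol $[\aaa,\bb]$ is multiplicative in each variable, is non-zero exactly when $\aaa$ and $\bb$ are coprime, and satisfies $[\sigma\aaa,\sigma\bb]=[\aaa,\bb]$.

\begin{lem}\label{lem:rec}
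For odd ideals $\aaa,\bb$ and $u\in U$, we have
\begin{enumerate}
\item $[\aaa,\bb]=\leg{\bb^*}{\aaa}$;
\item $[\aaa,\bb]=(-1)^{\langle v(\aaa),v(\bb)\rangle}[\bb,\aaa]$;
\item $\leg{u}{\aaa}=(-1)^{\langle \sgn u,\,v(\aaa)\rangle}$.
\end{enumerate}
\end{lem}

\begin{proof}
As $h$ is odd, the lower entry of a residue symbol may be replaced by its $h$-th power. With $\alpha$ as in the definition, apply \eqref{eq:QR} to the pairs $(\alpha,\bb^*)$, $(\aaa^*,\bb^*)$, and $(\aaa^*,u)$ in turn, using (i) in the proof of (ii).
\end{proof}

\subsection{Factorization and Signatures}
Since $n$ is odd, we can fix a partition $G=\{1\}\sqcup H_0\sqcup H_0^{-1}$. Then $\#H_0=(n-1)/2$.

\begin{prop}\label{prop:criterion}
Let $p\in S$, let $\pp$ be any prime above $p$, and put $v=v(\pp)$. Then $p\in F_+$ if and only if
\[
v\bar v=0\quad\text{and}\quad\spin(\pp,\sigma)=1\text{ for all }\sigma\in H_0 .
\]
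The same holds for $F_-$, with $v\bar v=1$ in place of $v\bar v=0$.
\end{prop}

\begin{proof}
By Lemma~\ref{lem:Kp}, $K(p)$ is generated over $K$ by the square roots of the elements $(\sigma\pp)^*$. Those with $\sigma\neq1$ are units at $\pp$, and their square roots generate an unramified extension of $K_\pp=\QQ_p$. Adjoining $\sqrt{\pp^*}$ to it is a ramified step. Hence $p\in F$ exactly when all these units are squares modulo $\pp$. By Lemma~\ref{lem:rec}(i), this says that $\spin(\pp,\sigma)=1$ for all $\sigma\ne1$, which recovers the criterion of \cite[Corollary~3.7]{CMM}.

By Lemma~\ref{lem:rec}(ii),
\[
\spin(\pp,\sigma^{-1})=[\sigma\pp,\pp]=(-1)^{\langle v,\sigma v\rangle}\spin(\pp,\sigma).
\]
So, by \eqref{eq:vv}, all spins are $1$ exactly when those at $H_0$ are $1$ and $v\bar v$ equals the scalar $\langle v,v\rangle$. Finally $\langle v,v\rangle=\langle\sgn(-1),v\rangle$, and by Lemma~\ref{lem:rec}(iii) this is $0$ exactly when $p\equiv1\bmod4$.
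\end{proof}

\section{Counting Solutions to a Group Ring Equation}

For cyclic $G$, the number $s_-$ counts orthogonal circulant matrices over $\FF_2$, and its value is due to MacWilliams \cite{Mac}. The standard argument also gives $s_+$.

\begin{prop}\label{prop:count}
If $G$ is cyclic, then \eqref{eq:closed} holds.
\end{prop}

\begin{proof}
The ring $\FF_2[G]\cong\FF_2[X]/(X^n-1)$ is a product of fields, one for each orbit of $\zeta\mapsto\zeta^2$ on the $n$-th roots of unity in $\overline{\FF}_2$. The involution comes from $\zeta\mapsto\zeta^{-1}$. We solve $v\bar v=0$ and $v\bar v=1$ factor by factor. The root $\zeta=1$ gives the factor $\FF_2$, where each equation has one solution. The roots of order $k>1$ give $\phi(k)/d$ fields of order $2^d$, where $d=d_k$.

If $k\in I$, the involution acts on each of these fields as an automorphism of order $2$, and $v\bar v$ is the norm to the fixed field. The two equations then have $1$ and $2^{d/2}+1$ solutions in each field.

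If $k\in J$, the involution exchanges the fields in pairs. On each pair the equations become $ab=0$ and $ab=1$ with $a,b\in\FF_{2^d}$, which have $2^{d+1}-1$ and $2^d-1$ solutions.
\end{proof}

\begin{rmk}\label{rmk:correction}
In \cite{CMM}, $s_\pm$ is the number of $\alpha\in\MK$ of norm $\pm1\bmod 4$ such that $(\alpha,\sigma\alpha)_2=1$ for all $\sigma\neq1$. Lemma~\ref{lem:units} identifies $\MK$ with $\FF_2[G]$. Under this identification the norm becomes $(-1)^{\langle v,v\rangle}$ and, by \eqref{eq:QR} for units, $(\cdot,\cdot)_2$ becomes $(-1)^{\langle\cdot,\cdot\rangle}$. So the two definitions of $s_\pm$ agree.

The evaluation in \cite{CMM} differs from ours at two points. First, \cite[Lemma~5.3]{CMM} treats $k$ as a member of $I$ whenever $d_k$ is even. This fails for $k=15$, where the powers of $2$ are $1,2,4,8$. Second, the solutions of $v\bar v=0$ form a union of subspaces, one for each choice of a vanishing coordinate in every pair of fields. In \cite[Proposition~5.4]{CMM} these subspaces are counted as if they met only in $0$, which fails once there are two pairs. For $n=31$, that count is $262137$, whereas $s_+=63^3=250047$.
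\end{rmk}

\section{Joint Spins}\label{sec:joint}

In this section we assume Conjecture~$C_\eta$ for $\eta=\frac2{n(n-1)}$; we may take $\delta\le1$. Fix $u\in U$ and a non-empty set $H\subseteq H_0$. We write $\Norm$ for the norm to $\QQ$. Implied constants may depend on $K$, on the constants in the conjecture, and on an arbitrarily small $\epsilon>0$.

\begin{thm}\label{thm:osc}
There is a $\nu>0$ such that
\[
\sum_{\Norm\pp\le x,\ \pp\nmid 2}\leg{u}{\pp}\prod_{\sigma\in H}\spin(\pp,\sigma)\ll x^{1-\nu}.
\]
\end{thm}

Let $\mathcal C$ be a set of odd unramified primes of degree one, one from each ideal class, and put $W=8\disc(K)\prod_{\cc\in\mathcal C}(\Norm\cc)^3$. Define
\[
\psi(\aaa)=\leg{u}{\aaa}\prod_{\sigma\in H}\spin(\aaa,\sigma)
\]
if $\aaa$ is coprime to $W$, and $\psi(\aaa)=0$ otherwise. As in \cite{FIMR}, the theorem follows from bounds for sums of type I and type II.

\begin{prop}\label{prop:I}
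Let $\theta=\delta/(13n^4)$. Uniformly in $x\geq1$ and in non-zero ideals $\mm$,
\[
\sum_{\Norm\aaa\le x,\ \mm\mid\aaa}\psi(\aaa)\ll x^{1-\theta}.
\]
\end{prop}

\begin{prop}\label{prop:II}
Let $k$ be a positive integer and let $A,B\ge1$. If $|a_\aaa|,|b_\bb|\le1$, then
\[
\sum_{\Norm\aaa\le A}\ \sum_{\Norm\bb\le B}a_\aaa b_\bb\,\psi(\aaa\bb)\ll_k(AB)^{1+\epsilon}\left(B^{-1}+B^2A^{-k/n}\right)^{1/(2k)}.
\]
\end{prop}

\begin{proof}[Proof of Theorem~\ref{thm:osc}]
Let $\Lambda$ and $\mu$ be the von Mangoldt and M\"obius functions on ideals. Put $y=x^{\theta/4}$, and let the subscripts $\le$ and $>$ denote restriction to norms $\le y$ and $>y$. Vaughan's identity \cite{Vau}, which is immediate from $\Lambda*1=\log\Norm$ and M\"obius inversion, reads
\[
\Lambda=\Lambda_{\le}+\mu_{\le}*\log\Norm-\mu_{\le}*\Lambda_{\le}*1+\mu_>*(\Lambda_>*1).
\]
Multiply by $\psi$ and sum over ideals of norm at most $x$. The first three terms contribute $O(y^2x^{1-\theta}\log x)$, by Proposition~\ref{prop:I} and partial summation.

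The last term gives a sum of $\psi(\aaa\bb)$ over $\Norm\aaa,\Norm\bb>y$ with $\Norm\aaa\le\lfloor x/\Norm\bb\rfloor$, with coefficients $\mu(\aaa)$ and $(\Lambda_>*1)(\bb)\in[0,\log x]$. Cut it into $O(\log^2x)$ dyadic pieces, in which the norms are at most $A$ and $B$, where $A,B\geq y$ and $AB\le4x$. For integers $0\le i,j\le x$, the indicator function of $i\le j$ is
\[
\int_0^1e(it)\,e(-jt)\sum_{0\le l\le x}e(lt)\,dt,\qquad e(t)=\exp(2\pi\sqrt{-1}\,t),
\]
and the sum over $l$ has $L^1$-norm $O(\log x)$. This separates $\aaa$ from $\bb$. Take $k=\lceil12n/\theta\rceil$, so that $A^{k/n}\geq x^3\gg B^3$. By Proposition~\ref{prop:II}, each piece is $O(x^{1+\epsilon}y^{-1/(2k)})$.

We have saved a power of $x$ in $\sum_{\Norm\aaa\le x}\Lambda(\aaa)\psi(\aaa)$. The theorem follows on discarding the higher prime powers and summing by parts.
\end{proof}

\subsection{A Choice of Generators}
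For $\alpha\in K\subset\RR$, put
\[
\|\alpha\|=\max_{g\in G}|g\alpha|\qquad\text{and}\qquad\lambda(\alpha)=\alpha+\tr_{K/\QQ}\alpha .
\]
The $\QQ$-linear map $\lambda$ is injective, since $\lambda(\alpha)=0$ forces $\alpha\in\QQ$ and then $(n+1)\alpha=0$. For totally positive $\alpha$ we have $\|\alpha\|\le\lambda(\alpha)\le(n+1)\|\alpha\|$. So among the totally positive generators of a non-zero principal ideal, exactly one minimizes $\lambda$. We call it \emph{reduced}. (This is a variant of the domain of Shintani used in \cite[Section~4]{FIMR}; adding $\alpha$ to the trace rules out ties.)

\begin{lem}\label{lem:reduced}
If $\alpha$ is reduced, then $\|\alpha\|\ll(\Norm\alpha)^{1/n}$. For any $\beta\in\OO$ and $X>0$, the integers $t$ such that $\beta+t$ is reduced and has norm at most $X$ form an interval.
\end{lem}

\begin{proof}
By Dirichlet's unit theorem, some element of $\alpha U^2$ satisfies the stated bound, and hence so does $\alpha$. The element $\beta+t$ is reduced when it is totally positive and $\lambda(\beta+t)\le\lambda(w(\beta+t))$ for all $w\in U^2$. These are linear inequalities in $t$, and where they hold the norm increases with $t$.
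\end{proof}

We pass to principal ideals as in \cite[Section~6]{CMM}. Let $\aaa$ be coprime to $W$. As $h$ is odd, $\aaa\cc^2$ is principal for exactly one $\cc\in\mathcal C$. Let $\alpha=\alpha_\aaa$ be its reduced generator. Then
\begin{equation}\label{eq:gen}
[\aaa,\bb]=[\aaa\cc^2,\bb]=\leg{\alpha_\aaa}{\bb}\qquad\text{for all $\bb$ coprime to $W$.}
\end{equation}
For $\sigma\neq1$ we have $\sigma\cc\neq\cc$, so
\[
\spin(\aaa,\sigma)=\spin(\aaa\cc^2,\sigma)=\leg{\alpha}{\sigma\alpha}=\leg{\sigma^{-1}\alpha-\alpha}{\alpha}.
\]
Therefore
\begin{equation}\label{eq:Delta}
\psi(\aaa)=\leg{\Delta(\alpha)}{\alpha},\qquad\text{where}\quad\Delta(\alpha)=u\prod_{\sigma\in H}(\sigma^{-1}\alpha-\alpha).
\end{equation}
The key observation, due to \cite{FIMR}, is that $\Delta$ is constant on each coset of $\ZZ$ in $\OO$.

\subsection{Proof of Proposition~\ref{prop:I}}
Put
\[
P_\sigma(\alpha)=\Norm(\alpha-\sigma\alpha),\qquad P(\alpha)=\prod_{\sigma\in H}P_\sigma(\alpha)=\pm\Norm\Delta(\alpha).
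\]
We regard these as polynomials in the coordinates of $\alpha$ in a fixed integral basis. For $T\ge1$, let $\OO_T=\{\alpha\in\OO:\|\alpha\|\le T\}$. A non-zero polynomial of bounded degree has $O(T^{n-1})$ zeros in $\OO_T$. For fixed non-zero $\omega\in\OO$, the set $\OO_T$ meets $O(T^{n-1})$ cosets of $\ZZ\omega$. We first show that $P(\alpha)$ rarely has a large square factor.

\begin{lem}\label{lem:pack}
Let $V$ be a translate of an $r$-dimensional $\QQ$-subspace of $K$, and let $d$ be a positive integer. The number of $\gamma\in V\cap\OO_T$ with $d\mid\Norm\gamma$ is $O(d^\epsilon(1+Td^{-1/n})^r)$.
\end{lem}

\begin{proof}
We may ignore $\gamma=0$. The ideal $\dd=(\gamma,d)$ divides $d$, so there are $O(d^\epsilon)$ choices for it. The abelian group $\OO/(\gamma)$ has a quotient of order $d$, and this is also a quotient of $\OO/\dd$. Hence $\Norm\dd\geq d$, so distinct elements of $\dd$ are at distance at least $d^{1/n}$ for $\|\cdot\|$. Comparing volumes in the real affine span of $V$ shows that $V\cap\OO_T$ contains $O((1+Td^{-1/n})^r)$ of them.
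\end{proof}

The two cases in the next proof correspond to \cite[Lemmas~3.1 and~3.2]{KM}, from which we take the rank computation and the coprimality of the $P_\sigma$. Eliminating a variable by a resultant is the idea behind the geometric sieve \cite{Eke,Poo}.

\begin{lem}\label{lem:square}
Let $1\le Z\le T$. The number of $\alpha\in\OO_T$ such that $P(\alpha)$ is non-zero and has a square divisor greater than $Z^2$ is $O(T^{n+\epsilon}Z^{-1/n^3})$.
\end{lem}

\begin{proof}
Write $|P_\sigma(\alpha)|=a_\sigma d_\sigma^2$ with $a_\sigma$ squarefree. If $D^2\mid P(\alpha)$, then $D$ divides $\prod_\sigma d_\sigma\prod_{\sigma\neq\tau}\gcd(a_\sigma,a_\tau)$. So one of these at most $n^2$ factors exceeds $Y=Z^{1/n^2}$. We show that each possibility occurs for $O(T^{n+\epsilon}Y^{-1/n})$ elements $\alpha$.

\emph{Case 1: $d_\sigma>Y$.} The kernel of $\alpha\mapsto\alpha-\sigma\alpha$ is the fixed field of $\sigma$. Since $\sigma$ has order at least $3$, this map has rank $r\geq2n/3$. It sends $\OO_T$ into $\OO_{2T}$ with fibers of size $O(T^{n-r})$. Also $d_\sigma^2\le(2T)^n$. By Lemma~\ref{lem:pack}, the number of $\alpha$ is
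\[
\ll T^{n-r+\epsilon}\sum_{d>Y}(Td^{-2/n})^r\le T^{n+\epsilon}\sum_{d>Y}d^{-4/3}\ll T^{n+\epsilon}Y^{-1/3}.
\]

\emph{Case 2: $\gcd(a_\sigma,a_\tau)>Y$.} The conjugates $g\alpha$ are independent linear forms in the coordinates of $\alpha$, and $P_\sigma$ is the product of the forms $L_g=g\alpha-g\sigma\alpha$. Likewise $P_\tau$ is the product of the forms $L'_g=g\alpha-g\tau\alpha$. Since $\tau\neq\sigma^{\pm1}$, no $L_g$ is proportional to any $L'_{g'}$. Fix $\omega\in\OO$ with $K=\QQ(\omega)$. The resultant
\begin{align*}
R(\alpha)&=\Res_t\bigl(P_\sigma(\alpha+t\omega),P_\tau(\alpha+t\omega)\bigr)\\
&=\pm\prod_{g,g'\in G}\bigl(L_g(\omega)L'_{g'}(\alpha)-L'_{g'}(\omega)L_g(\alpha)\bigr)
\end{align*}
is therefore a non-zero integer polynomial. It is constant on cosets of $\ZZ\omega$, and every common divisor of $P_\sigma(\alpha)$ and $P_\tau(\alpha)$ divides $R(\alpha)$.

Discard the $O(T^{n-1})$ zeros of $R$. On each of the $O(T^{n-1})$ remaining cosets of $\ZZ\omega$, the value of $R$ has $O(T^\epsilon)$ divisors $d>Y$. The map $\alpha\mapsto\alpha-\sigma\alpha$ sends the coset injectively into a line. So by Lemma~\ref{lem:pack} with $r=1$, each such $d$ divides $P_\sigma(\alpha)$ for $O(T^{1+\epsilon}Y^{-1/n})$ elements $\alpha\in\OO_T$ of the coset.
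\end{proof}

We now prove Proposition~\ref{prop:I}. By \eqref{eq:Delta}, it is enough to fix $\cc\in\mathcal C$ and to bound the sum of $\leg{\Delta(\alpha)}{\alpha}$ over the reduced $\alpha$ of norm at most $x(\Norm\cc)^2$ that satisfy
\begin{equation}\label{eq:cong}
\alpha\OO+W\OO=\cc^2\qquad\text{and}\qquad\alpha\in\mm\cc^2 .
\end{equation}
By Lemma~\ref{lem:reduced}, these $\alpha$ lie in $\OO_T$ for some $T\geq 1$ with $T\asymp x^{1/n}$. The conditions \eqref{eq:cong} depend only on $\alpha$ modulo $m=W\Norm\mm$. Put $Z=T^{\delta/12}$. If $m>Z$, the sum has $O(x/\Norm\mm)=O(x/Z)$ terms, and we are done. So assume $m\le Z$.

Discard the $\alpha$ counted in Lemma~\ref{lem:square}. Discard also those with $|P(\alpha)|\le Z^4$, which number $O(Z^4T^{n-1})=O(x/Z)$. Both conditions depend only on $\alpha+\ZZ$, so we are left with $O(T^{n-1})$ cosets of $\ZZ$. Fix one of them; on it, $\Delta$ and $P$ are constant.

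Write $|P|=qb$, where $q$ is the product of the primes that divide $P$ exactly once and do not divide $m$. If $D^2$ is the largest square dividing $P$, then $b\le mD^3\le Z^4$. Hence $q>1$, and $q$ is odd, squarefree, and coprime to $mb$. The largest odd ideal dividing $\Delta$ factors as $\qq\bb$, where $\Norm\qq=q$ and $\bb\mid b$. Note that $\OO/\qq=\ZZ/q$.

Split the coset into $mb\le Z^5$ progressions $\alpha=\beta+mbt$ with $t\in\ZZ$. On each of them, \eqref{eq:cong} holds for all $t$ or for none. In the first case, \eqref{eq:QR} gives
\[
\leg{\Delta}{\alpha}=(\alpha,\Delta)_2\leg{\alpha}{\bb}\leg{\alpha}{\qq}
\]
for totally positive $\alpha$. The first two factors do not depend on $t$, because $8\mid m$ and $\bb\mid b$. The third is the product of Jacobi symbols $\leg{mb}{q}\leg{t+t_0}{q}$, where $t_0\in\ZZ$ satisfies $mbt_0\equiv\beta\bmod\qq$. By Lemma~\ref{lem:reduced}, $t$ runs over an interval of at most $3T$ integers. Moreover $q\le(2T)^{n\#H}\le(2T)^{1/\eta}$. So Conjecture~$C_\eta$ with $Q=\lceil(3T)^{1/\eta}\rceil$ bounds the sum over $t$ by $O(T^{1-\delta/2})$.

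All the progressions together contribute $O(Z^5T^{n-\delta/2})=O(x/Z)$. The full sum is therefore $\ll x^{1+\epsilon}Z^{-1/n^3}\ll x^{1-\theta}$. \qed

\subsection{Proof of Proposition~\ref{prop:II}}
We follow the method of \cite[Section~7]{FIMR}. All ideals below are coprime to $W$. At the cost of a factor $4^n$, we may assume that $v(\aaa)$ and $v(\bb)$ are constant on the supports of the coefficients. Lemma~\ref{lem:rec}(ii) then gives $[\bb,\sigma\aaa]=[\sigma^{-1}\bb,\aaa]=\pm[\aaa,\sigma^{-1}\bb]$, with a sign depending only on $\sigma$. Hence, by \eqref{eq:gen},
\[
\psi(\aaa\bb)=\pm\,\psi(\aaa)\psi(\bb)\chi_\bb(\alpha_\aaa),\qquad\text{where}\quad\chi_\bb(\gamma)=\prod_{\sigma\in H\sqcup H^{-1}}\leg{\gamma}{\sigma\bb}
\]
and the sign is constant. After absorbing $\psi(\aaa)$ and $\psi(\bb)$ into the coefficients, we must bound $\Sigma=\sum_{\aaa,\bb}a_\aaa b_\bb\chi_\bb(\alpha_\aaa)$.

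By H\"older's inequality and the multiplicativity of $\chi_\bb$,
\[
|\Sigma|^k\ll B^{k-1}\sum_{\bb}\Bigl|\sum_\aaa a_\aaa\chi_\bb(\alpha_\aaa)\Bigr|^k=B^{k-1}\sum_\gamma c_\gamma\sum_\bb z_\bb\chi_\bb(\gamma).
\]
Here $|z_\bb|=1$, and $c_\gamma$ is the sum of $a_{\aaa_1}\cdots a_{\aaa_k}$ over the tuples with $\alpha_{\aaa_1}\cdots\alpha_{\aaa_k}=\gamma$. Each $\aaa_i$ divides $\gamma$, so $c_\gamma\ll A^\epsilon$. By Lemma~\ref{lem:reduced}, the coordinates of $\gamma$ lie in a cube $\mathcal K$ of side $L\asymp A^{k/n}$. The Cauchy--Schwarz inequality now gives
\[
|\Sigma|^{2k}\ll B^{2k-2}A^{k+\epsilon}\sum_{\Norm\bb_1,\Norm\bb_2\le B}\Bigl|\sum_{\gamma\in\mathcal K}\chi_{\bb_1\bb_2}(\gamma)\Bigr|.
\]

Put $r=\Norm(\bb_1\bb_2)\le B^2$. There are $O(B)$ squarefull integers up to $B^2$, so $r$ is squarefull for $O(B^{1+\epsilon})$ pairs. For these we bound the inner sum by $O(A^k)$.

For any other pair, some prime $\ell$ divides $r$ exactly once. The part of $\bb_1\bb_2$ above $\ell$ is then a single unramified prime $\mathfrak l$ of degree one. Its conjugates are distinct, so for $\sigma\in H$ the symbol $\leg{\cdot}{\sigma\mathfrak l}$ occurs in $\chi_{\bb_1\bb_2}$ exactly once. The function $\chi_{\bb_1\bb_2}$ is periodic modulo $r\OO$, and by the Chinese Remainder Theorem its sum over $\OO/r\OO$ vanishes. Tiling $\mathcal K$ by cubes of side $r$ shows that the inner sum is $\ll rL^{n-1}\ll B^2A^{k-k/n}$. Altogether,
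\[
|\Sigma|^{2k}\ll B^{2k-2}A^{k+\epsilon}\left(B^{1+\epsilon}A^k+B^4A^{k-k/n}\right),
\]
which is the required bound. \qed

\section{Proof of Main Results}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Let $\pp$ run over the primes of norm at most $x$ that lie above $S$. These are all but $O(\sqrt x)$ of the primes of $K$ of norm at most $x$, so their number is asymptotic to $x/\log x$. Fix $v\in\FF_2[G]$. By Lemmas~\ref{lem:units} and~\ref{lem:rec}(iii), the conditions
\[
v(\pp)=v,\qquad\spin(\pp,\sigma)=1\ \text{ for all }\sigma\in H_0
\]
have the indicator function
\[
\frac1{2^n\cdot2^{(n-1)/2}}\sum_{u\in U/U^2}\ \sum_{H\subseteq H_0}(-1)^{\langle\sgn u,\,v\rangle}\leg{u}{\pp}\prod_{\sigma\in H}\spin(\pp,\sigma).
\]
Average this over $\pp$ and let $x\to\infty$. The terms with $H\neq\emptyset$ tend to $0$ by Theorem~\ref{thm:osc}. The terms with $H=\emptyset$ and $u\notin U^2$ tend to $0$ by the Chebotarev Density Theorem for $K(\sqrt u)/K$. So the conditions hold with density $2^{-(3n-1)/2}$, whatever $v$ is.

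Each $p\in S$ lies below exactly $n$ primes, so Proposition~\ref{prop:criterion} gives
\[
d(F_\pm|S)=\frac{s_\pm}{2^{(3n-1)/2}}.
\]
The term $H=\emptyset$, $u=-1$ shows that $d(S_\pm|S)=1/2$. The density formulas follow, and \eqref{eq:closed} is Proposition~\ref{prop:count}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:cubic}]
By Armitage and Fr\"ohlich \cite[Theorem~V]{AF}, a cyclic cubic field of odd class number has units of every signature. So $h^+=h$, and (A3) holds. Burgess \cite{Bur} proved that for a primitive character $\chi$ of cubefree modulus $q>1$ and any integer $r\geq1$,
\[
\sum_{M<a\le M+N}\chi(a)\ll_{r,\epsilon}N^{1-1/r}q^{(r+1)/(4r^2)+\epsilon}.
\]
For $r=6$, $q\le Q$, and $N\le Q^{1/3}$, this is $O(Q^{47/144+\epsilon})$. So the bound in Conjecture~$C_{1/3}$ holds with $\delta=1/48$ for every character to which we applied it. The result now follows from Theorem~\ref{thm:main}, with $(s_+,s_-)=(1,3)$.
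\end{proof}

\end{document}
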